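\documentclass[12pt,leqno,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\sign}{sign}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\cD}{\mathcal D}
\newcommand{\cO}{\mathcal O}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Uniqueness for the Rayleigh--Taylor problem above the scaling-critical regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A heavy fluid resting on a lighter one is an equilibrium of the inviscid Boussinesq equations from which infinitely many admissible mixing solutions emanate. We prove that such solutions must have a rough velocity. In every dimension, an admissible weak solution whose velocity lies in $L^2_tC^\alpha_x$ near the interface, for some $\alpha>\frac34$, stays at rest. The density is only assumed to lie between its two initial values. The exponent $\frac34$ is critical for the scaling that underlies the quadratic growth of the mixing zone. The result has a local version, and the same proof gives uniqueness for the flat unstable Muskat problem above its critical exponent $\frac12$. The main step is a balance law for the thickness of the interface, in which the unbounded strain of the flow enters, to leading order, only through a horizontal divergence.
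\end{abstract}

\section{Introduction}

The subject of this article is the inviscid Boussinesq system
\begin{equation}\label{eq:bou}
\begin{aligned}
\partial_tv+\divv(v\otimes v)+\nabla p&=-gA\rho e_n,\\
\divv v&=0,\\
\partial_t\rho+\divv(\rho v)&=0
\end{aligned}
\end{equation}
in the channel $\Omega=\T^{n-1}\times(-L,L)$, $n\ge2$, with impermeable walls. Here $\rho\in[-1,1]$ is the normalized density, $g>0$ is gravity and $A>0$ is the Atwood number. Points and velocities are split into horizontal and vertical parts, $x=(y,z)$ and $v=(u,w)$. We take the Rayleigh--Taylor datum
\begin{equation}\label{eq:data}
\rho(x,0)=\rho_0(x):=\sign z,\qquad v(x,0)=0.
\end{equation}
It is a stationary solution, and we ask in which class it is the only solution.

\subsection{Non-uniqueness for the Rayleigh--Taylor datum}

The energy inequality does not provide such a class. Gebhard and Kolumb\'an \cite{GK} computed the relaxation of \eqref{eq:bou} and obtained by convex integration infinitely many admissible solutions with datum \eqref{eq:data}, which mix in the zone $|z|<\frac13gAt^2$. Their work follows \cite{GKSz}, which treats the inhomogeneous Euler equations. Non-uniqueness persists under the local energy inequality \cite{GK2}. Selection criteria for the averaged flow are studied in \cite{GK,GHK,KO}, and upper bounds for the growth of the mixing zone are proved in \cite{KMW}. In the physics literature the loss of determinism is discussed as spontaneous stochasticity, see for instance \cite{BBMS}.

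The standard routes to uniqueness are closed for this datum. Weak-strong uniqueness in the manner of \cite{BDS} needs a regular reference density, and its conclusion is false here by \cite{GK}. The linearized problem has growth rates $\sqrt{gA|k|}$, which are unbounded in the wave number $k$. Finally, a divergence-free field that is H\"older continuous with any exponent below $1$ need not have unique or renormalized solutions of the transport equation \cite{DEIJ}. We know of no earlier uniqueness theorem for \eqref{eq:bou}, \eqref{eq:data} in a class of H\"older continuous velocities.

\subsection{Heuristic outline of results}

We show that $v\in L^2_tC^\alpha_x$ with $\alpha>\frac34$ is a uniqueness class. The regularity is needed only in an arbitrarily thin slab around the interface.

Velocity increments of size $\ell^\alpha$ are small compared with the speed $\sqrt{gA\ell}$ that buoyancy generates at scale $\ell$. The momentum equation therefore forces the density to be almost horizontally layered at small scales. If the two fluids are known to stay separated by a surface, this quickly shows that the surface is flat (Remark \ref{rem:BV}).

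A weak solution, however, may replace the interface by a diffuse or finely laminated layer, and such a layer can be tilted and sheared. A direct Gronwall estimate for its thickness $\delta$ fails, because the strain acting on it can be as large as $\delta^{\alpha-1}$.

The way out is incompressibility. Strain can thicken an almost horizontal layer at one place only by drawing in fluid from the same layer elsewhere. We turn this observation into a balance law of the schematic form
\[
\partial_t\delta+\divv_yJ=O(\delta^{1+\eps}),\qquad \eps>0.
\]
The source is superlinear, so a layer of zero thickness cannot start to grow.

\subsection{The role of the exponent $3/4$}

Away from the walls, both \eqref{eq:bou} and \eqref{eq:data} are invariant under
\[
(\rho,v)(x,t)\mapsto(\rho,\lambda^{-1}v)(\lambda^2x,\lambda t).
\]
This is the scaling behind the $gAt^2$ law. It multiplies the $L^2_tC^\alpha_x$ seminorm of $v$ by $\lambda^{2\alpha-3/2}$. Our theorem thus covers every subcritical space of this family.

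We do not prove that the exponent is optimal, and we do not treat the endpoint $\alpha=\frac34$. It remains open whether mixing solutions exist for $\alpha$ slightly below $\frac34$. The exponents predicted for developed Rayleigh--Taylor turbulence, $\frac13$ for $n=3$ and $\frac35$ for $n=2$ \cite{Ch}, lie on the rough side, as they must.

\subsection{Comparison to Onsager-type theorems}

Our result is related to \cite{GK} in the way that the theorem of Constantin, E and Titi \cite{CET} is related to dissipative Euler flows. Onsager-type theorems for \eqref{eq:bou} are given in \cite{MNY,Ko}. They concern conserved quantities of solutions for which velocity and density are both H\"older continuous. Here the density has no regularity, and the conclusion is uniqueness. Conservation of the $L^p$ norms of $\rho$ would not suffice for this, since the solutions of \cite{GK} conserve all of them.

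Several tools in the proof are classical. We use the commutator estimates of \cite{CET}, differentiation along the mollified flow as in \cite{Is}, and a product estimate of Young's type \cite{Yo}. The thickness is defined by a stopping scale in the spirit of \cite{DS}, and the argument is closed by De Giorgi's iteration \cite{DG}. The balance law is modelled on the equation for the thickness of a fluid layer in hydrostatic theory. The new point is to derive it for weak solutions, where no material surfaces are available.

\subsection{Outline of the paper}

Section \ref{sec:statements} contains the precise statements. Section \ref{sec:horizontal} extracts horizontal regularity of the density from the momentum equation. Section \ref{sec:jump} shows that this regularity preserves the density jump, and Section \ref{sec:proofs} deduces the uniqueness results.

\section{Statement of results}\label{sec:statements}

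\begin{definition}[Weak solutions]\label{def:weak}
A pair $(\rho,v)$ with $|\rho|\le1$ a.e.\ and $v\in L^2(\Omega\times(0,T);\R^n)$ is a weak solution of \eqref{eq:bou}, \eqref{eq:data} if
\begin{gather*}
\int_0^T\!\!\int_\Omega v\cdot\partial_t\Phi+v\otimes v:\nabla\Phi-gA\rho\Phi_n=0,\qquad
\int_0^T\!\!\int_\Omega v\cdot\nabla\Psi=0,\\
\int_0^T\!\!\int_\Omega\rho\,(\partial_t\Psi+v\cdot\nabla\Psi)+\int_\Omega\rho_0\Psi(\cdot,0)=0
\end{gather*}
for all divergence-free $\Phi\in C_c^\infty(\Omega\times[0,T);\R^n)$ and all $\Psi\in C_c^\infty(\overline\Omega\times[0,T))$. It is admissible if
\[
\int_\Omega\tfrac12|v|^2+gA\rho z\,dx\le\int_\Omega gA\rho_0z\,dx\qquad\text{for a.e. }t.
\]
\end{definition}

This is the notion of \cite{GK}, except that intermediate values of $\rho$ are allowed. The subsolutions of \cite{GK} do not depend on $y$, so the mixing solutions constructed there also exist in the periodic channel. We always use the representative of $\rho$ that is weakly continuous in time.

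\subsection{Uniqueness}

\begin{theorem}\label{thm:main}
Let $\alpha\in(\frac34,1)$ and let $(\rho,v)$ be a weak solution of \eqref{eq:bou}, \eqref{eq:data} such that
\[
v\in L^2\big(0,T;C^\alpha(\T^{n-1}\times[-R,R])\big)\qquad\text{for some }R\in(0,L].
\]
Then $\rho(\cdot,t)=\rho_0$ for all $t\in[0,T)$. If the solution is admissible, then also $v=0$.
\end{theorem}

The mechanism is local. The fluids cannot begin to mix near a point at which the velocity is regular, whatever happens elsewhere. Let $B_R\subset\R^{n-1}$ be the ball of radius $R$ about the origin, and let $Z_R:=B_R\times(-R,R)$.

\begin{theorem}\label{thm:local}
Let $\alpha\in(\frac34,1)$. Let $(\rho,v)$ solve \eqref{eq:bou} in the sense of distributions on $Z_R\times(0,T)$, with $|\rho|\le1$, $\rho(\cdot,0)=\sign z$ and $v\in L^2(0,T;C^\alpha(\overline Z_R))$. Then there are $T_0>0$ and an absolutely continuous function $h$ with $h(0)=0$ such that
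\begin{equation}\label{eq:flat}
\rho(x,t)=\sign(z-h(t))\qquad\text{for }|x|<R/64,\ 0\le t\le T_0.
\end{equation}
\end{theorem}

The same regularity rules out spontaneous stochasticity in the inviscid limit.

\begin{corollary}\label{cor:visc}
Let $(\rho_k,v_k)$ solve \eqref{eq:bou} in the sense of distributions, with $\nu_k\Delta v_k$ and $\nu_k'\Delta\rho_k$ added to the right-hand sides of the first and third equation, where $\nu_k,\nu_k'\to0$. Assume that $|\rho_k|\le1$, that $w_k=0$ on $\partial\Omega$, and that
\[
\tfrac12\|v_k(t)\|_{L^2}^2\le\tfrac12\|v_k(0)\|_{L^2}^2-gA\int_0^t\!\!\int_\Omega\rho_kw_k\qquad\text{for a.e. }t.
\]
Suppose that the initial data converge to \eqref{eq:data} in $L^2(\Omega)$, and that $v_k$ is bounded in $L^2(0,T;C^\alpha(\overline\Omega))$ for some $\alpha>\frac34$. Then $(\rho_k,v_k)\to(\rho_0,0)$ in $L^2(\Omega\times(0,T))$.
\end{corollary}

No relation between the size of the perturbation and the viscosities is required.

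\subsection{A theorem on the transport equation}

Fix an even function $\eta\in C_c^\infty(-1,1)$ with $\eta\ge0$, $\int\eta=1$ and $\eta(0)=1$. Put $\chi(y):=\prod_i\eta(y_i)$ and $\varphi(x):=\chi(y)\eta(z)$. For a kernel $k$ on $\R^m$ we write $k_\ell:=\ell^{-m}k(\cdot/\ell)$. For any other function $f$ we write $f_\ell:=\varphi_\ell*f$.

\begin{theorem}\label{thm:transport}
Let $\alpha,\gamma\in(0,1)$ with $\alpha+\gamma>1$. Let $v\in L^1(0,T;C^\alpha(\overline Z_R))$ be divergence-free, and set $M(t):=\sup|v(\cdot,t)|+[v(\cdot,t)]_\alpha$. Let $\rho$ solve $\partial_t\rho+\divv(\rho v)=0$ on $Z_R\times(0,T)$, with $|\rho|\le1$ and $\rho(\cdot,0)=\sign z$. Suppose that for a.e.\ $t$
\begin{equation}\label{eq:H}
|\nabla_y\rho_\ell(x,t)|\le N(t)\,\ell^{\gamma-1}\qquad\text{for all }x\in Z_{R/2},\ 0<\ell\le\tfrac R{2n},
\end{equation}
where $1\le N<\infty$ a.e.\ and $MN\in L^1(0,T)$. Then the conclusion of Theorem \ref{thm:local} holds.
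\end{theorem}

Hypothesis \eqref{eq:H} places no restriction on the vertical structure of $\rho$. Every bounded function of $z$ alone satisfies it.

Theorem \ref{thm:transport} also applies to the incompressible porous media equation, where the first line of \eqref{eq:bou} is replaced by Darcy's law $v=-\nabla p-\rho e_n$. For this equation, too, the datum $\rho_0$ has infinitely many bounded weak solutions \cite{Sz}. The scaling is now $(x,t)\mapsto(\lambda x,\lambda t)$, and the critical space is $L^2_tC^{1/2}_x$.

\begin{corollary}\label{cor:ipm}
A weak solution of the incompressible porous media equation in $\Omega$ with $|\rho|\le1$, datum $\rho_0$ and $v\in L^2(0,T;C^\alpha(\T^{n-1}\times[-R,R]))$, $\alpha>\frac12$, is stationary.
\end{corollary}

\begin{remark}[Demixing]
The proofs are unaffected by reversing time or the sign of $\rho$. Hence a solution with the regularity of Theorem \ref{thm:main} cannot arrive at the stable state $-\rho_0$ from a different density in finite time. The demixing solutions of \cite{GK} do exactly this.
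\end{remark}

\section{Horizontal regularity of the density}\label{sec:horizontal}

Implicit constants may depend on $n,\alpha,\gamma,R,gA$ and on the fixed kernels.

\subsection{The momentum equation at small scales}

\begin{lemma}\label{lem:horizontal}
Let $\alpha\in(\frac12,1)$ and $0<\gamma<\alpha-\frac12$. Let $(\rho,v)$ solve \eqref{eq:bou} on $Z_R\times(0,T)$, with $|\rho|\le1$ and $v\in L^2(0,T;C^\alpha(\overline Z_R))$. Then \eqref{eq:H} holds with some $N\in L^1(0,T)$. If $\alpha\ge\frac34$, then $N\in L^2(0,T)$.
\end{lemma}

\begin{proof}
Let $D:=\partial_t+v_\ell\cdot\nabla$ and $\omega:=\partial_zu_\ell-\nabla_yw_\ell$. For small $\ell$, the usual mollification and commutator estimates give, on $Z_{3R/4}$,
\begin{gather*}
|\nabla v_\ell|\lesssim M\ell^{\alpha-1},\qquad
\big|\nabla^2\big((v\otimes v)_\ell-v_\ell\otimes v_\ell\big)\big|\lesssim M^2\ell^{2\alpha-2},\\
\big|\nabla^j\big((\rho v)_\ell-\rho_\ell v_\ell\big)\big|\lesssim M\ell^{\alpha-j},\qquad j=1,2.
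\end{gather*}
Taking the curl of the mollified momentum equation and the horizontal gradient of the mollified transport equation, we obtain
\begin{equation}\label{eq:two}
D\omega=gA\nabla_y\rho_\ell+O(M^2\ell^{2\alpha-2}),\qquad D\nabla_y\rho_\ell=O(M\ell^{\alpha-2}).
\end{equation}

Let $2^{-j-1}<\ell\le2^{-j}$ and $\tau:=2^{-j/2}$. Extend $M$ by zero, and put $\langle f\rangle_j(t):=\tau^{-1}\int_{t-\tau}^{t+\tau}f$. Given $x\in Z_{R/2}$ and $t$, choose an interval $I\subset[0,T]$ of length $\tau$ containing $t$. Let $X$ be the trajectory of $v_\ell$ with $X(t)=x$. During $I$ it moves by at most $\sqrt\tau\,\|M\|_{L^2}$. It therefore stays in $Z_{3R/4}$ if $j\ge j_0$, where $j_0$ does not depend on $(x,t)$.

Choose $\zeta\in C_c^\infty(\operatorname{int}I)$ with $\int\zeta=1$, $|\zeta|\lesssim\tau^{-1}$ and $|\zeta'|\lesssim\tau^{-2}$. Integrating the first equation of \eqref{eq:two} along $X$ against $\zeta$ gives
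\[
\Big|\int_I\zeta(s)\nabla_y\rho_\ell(X(s),s)\,ds\Big|\lesssim\tau^{-1}\ell^{\alpha-1}\langle M\rangle_j(t)+\ell^{2\alpha-2}\langle M^2\rangle_j(t).
\]
By the second equation, the integral differs from $\nabla_y\rho_\ell(x,t)$ by $O(\tau\ell^{\alpha-2}\langle M\rangle_j(t))$. For $j<j_0$ we simply use $|\nabla\rho_\ell|\lesssim\ell^{-1}$. Thus \eqref{eq:H} holds with
\[
N:=C2^{j_0}+C\sum_{j\ge j_0}2^{j\gamma}\Big(2^{-j(\alpha-\frac12)}\langle M\rangle_j+2^{-j(2\alpha-1)}\langle M^2\rangle_j\Big).
\]
Young's convolution inequality yields
\[
\|\langle M\rangle_j\|_{L^2}\lesssim\|M\|_{L^2},\qquad
\|\langle M^2\rangle_j\|_{L^1}\lesssim\|M\|_{L^2}^2,\qquad
\|\langle M^2\rangle_j\|_{L^2}\lesssim2^{j/4}\|M\|_{L^2}^2.
\]
So the series converges in $L^1(0,T)$. If $\alpha\ge\frac34$, then $2\alpha-\frac54\ge\alpha-\frac12>\gamma$, and it converges in $L^2(0,T)$.
\end{proof}

\begin{remark}[Interfaces of finite area]\label{rem:BV}
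Suppose that \eqref{eq:H} holds at time $t$, and that $\rho(\cdot,t)$ has bounded variation and takes only the values $\pm1$. At a point of the reduced boundary, $\ell\nabla\rho_\ell$ converges to a nonzero multiple of the normal as $\ell\to0$. The normal is therefore vertical, and $\nabla_y\rho=0$ in $Z_{R/2}$. Section \ref{sec:jump} is needed because weak solutions have no such structure a priori.
\end{remark}

\subsection{A product estimate}

From here to the end of Section \ref{sec:jump} we assume the hypotheses of Theorem \ref{thm:transport}, and we set
\[
\eps:=\alpha+\gamma-1\in(0,\alpha).
\]
Let $\ell_0\le R/(16n)$ be a small multiple of $R$, which is fixed in Section \ref{sec:scale}.

\begin{lemma}\label{lem:young}
Let $x\in Z_{R/4}$ and $\ell\le\ell_0$. Let $V\in C^\alpha(\R^n;\R^{n-1})$ be supported in $x+[-\ell,\ell]^n$, with $\divv_yV\in L^\infty$. Then, at every time at which \eqref{eq:H} holds,
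\[
\Big|\int\rho\,\divv_yV\Big|\lesssim N\,[V]_\alpha\,\ell^{n+\eps}.
\]
\end{lemma}

\begin{proof}
Put $I_r:=\int\nabla_y\rho_r\cdot V_r=-\int\rho\;\varphi_r*\varphi_r*\divv_yV$. As $r\to0$, this tends to $-\int\rho\divv_yV$. Since $|V|\lesssim[V]_\alpha\ell^\alpha$, we have $|I_{2\ell}|\lesssim N[V]_\alpha\ell^{n+\eps}$. Convolutions commute and $\varphi$ is even, so for $r\le\ell$
\[
|I_r-I_{2r}|=\Big|\int\nabla_y(\rho_r+\rho_{2r})\cdot(V_r-V_{2r})\Big|\lesssim Nr^{\gamma-1}[V]_\alpha r^\alpha\ell^n.
\]
It remains to sum over $r=2^{-j}\ell$, $j\ge0$, using $\eps>0$.
\end{proof}

For $k\in C_c^\infty(-1,1)$, $(y,z)\in Z_{R/4}$ and $\ell\le\ell_0$ define
\[
\rho^k(y,z,\ell,t):=\int\chi_\ell(y-y')\,k_\ell(z-z')\,\rho(x',t)\,dx'.
\]
Thus $\rho^\eta=\rho_\ell$ and $\ell\partial_z\rho^k=\rho^{k'}$. We have
\begin{equation}\label{eq:basic}
|\rho^k|+\ell|\nabla_{y,z,\ell}\rho^k|\lesssim1,\qquad|\nabla_y\rho^k|\lesssim N\ell^{\gamma-1}.
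\end{equation}
The second bound is Lemma \ref{lem:young} with $V=\chi_\ell k_\ell e_i$. Since $\ell\partial_\ell\chi_\ell(\xi)=-\divv_\xi(\xi\chi_\ell(\xi))$, the lemma also gives
\begin{equation}\label{eq:dilation}
\ell\partial_\ell\rho^k=\int\chi_\ell(y-y')\,(\ell\partial_\ell k_\ell)(z-z')\,\rho\,dx'+O(N\ell^\gamma).
\end{equation}

By the transport equation, $\rho^k$ and all its derivatives in $(y,z,\ell)$ are absolutely continuous in $t$. Their time derivatives exist outside one fixed null set of times and are locally bounded by a multiple of $M(t)$. This justifies the chain rules used below.

\section{Persistence of the jump}\label{sec:jump}

This section is the proof of Theorem \ref{thm:transport}. The time $T_0$ will be decreased several times, and no implicit constant depends on it.

\subsection{The interface at scale $\ell$}\label{sec:scale}

At $t=0$ and $z=0$ we have $\rho^\eta=0$ and $\rho^{\eta'}=2\eta(0)=2$, for every $\ell$. If $T_0$ is small, the implicit function theorem therefore gives a continuous function $H(y,\ell_0,t)$ on $B_{R/8}\times[0,T_0]$, vanishing at $t=0$, such that
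\[
|H|\le\ell_0,\qquad\rho^\eta(y,H,\ell_0,t)=0,\qquad\rho^{\eta'}(y,H,\ell_0,t)>\tfrac74.
\]
For fixed $(y,t)$ we continue this zero of $\rho^\eta$ to smaller values of $\ell$, for as long as
\[
\theta(y,\ell,t):=\rho^{\eta'}(y,H(y,\ell,t),\ell,t)>1.
\]
The graph of $H$ is the interface as seen at resolution $\ell$. The quantity $\theta=\ell\partial_z\rho_\ell$ measures how sharp it looks at that resolution.

By \eqref{eq:basic}, $|\partial_\ell H|$ is bounded by a constant depending only on $n$ and $\eta$. We fix $\ell_0$ so small that consequently $|H|\le R/8$. The continuation can then stop only because $\theta$ reaches $1$ or $\ell$ reaches $0$.

Denote the maximal interval of continuation by $(\sigma_1(y,t),\ell_0]$. For $c\in(1,\frac74]$ let $\sigma_c(y,t)$ be the smallest number $\sigma\ge\sigma_1(y,t)$ such that $\theta>c$ on $(\sigma,\ell_0]$. These stopping scales are our measures of the thickness of the interface. They are nondecreasing in $c$ and vanish at $t=0$. If $c>1$ and $\sigma_c>0$, then $\sigma_c>\sigma_1$ and $\theta=c$ at $\ell=\sigma_c$.

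The implicit function theorem, applied along compact intervals of scales, shows that each $\sigma_c$ is upper semicontinuous. In particular
\[
\cO:=\{(y,\ell,t)\in B_{R/8}\times(0,\ell_0]\times[0,T_0]:\ \ell>\sigma_1(y,t)\}
\]
is relatively open. On $\cO$ the functions $H$ and $\theta$ are continuous, smooth in $(y,\ell)$, and locally absolutely continuous in $t$. For functions on $\cO$, the symbols $\nabla$ and $\divv$ refer to $y$. From \eqref{eq:basic} we get, with a constant $C_*\ge1$,
\begin{equation}\label{eq:geometry}
\begin{gathered}
|\nabla H|+|\partial_\ell H|+\ell|\nabla\theta|+\ell|\partial_\ell\theta|\le C_*,\\
|\nabla H|+\ell|\nabla\theta|\lesssim N\ell^\gamma.
\end{gathered}
\end{equation}
The horizontal velocity of the interface at scale $\ell$ is $a(y,\ell,t):=u_\ell(y,H(y,\ell,t),t)$. It satisfies
\begin{equation}\label{eq:a}
|a|\le M,\qquad|\nabla a|+|\partial_\ell a|\lesssim M\ell^{\alpha-1},
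\end{equation}
and $|u-a|\lesssim M\ell^\alpha$ on the cube $(y,H)+[-\ell,\ell]^n$.

\subsection{Transport of the sharpness}

A horizontally diverging flow compresses the vertical profile of $\rho$ and so moves its features to smaller scales. This suggests the derivative
\[
\cD:=\partial_t+a\cdot\nabla_y-(\divv a)\,\ell\partial_\ell .
\]
A direct estimate only gives $\cD\theta=O(M\ell^{\alpha-1})$. The next lemma shows that the unbounded part is a horizontal divergence.

\begin{lemma}\label{lem:theta}
There is a field $q:\cO\to\R^{n-1}$, of class $C^1$ in $y$, such that for a.e.\ $t$
\[
|q|+\ell|\nabla q|\lesssim M\ell^\alpha,\qquad|\cD\theta+\divv q|\lesssim MN\ell^\eps .
\]
\end{lemma}

\begin{proof}
\textbf{Step 1. An exact identity.}
Fix a kernel $k$. For the moment we regard $z$ and $b\in\R^{n-1}$ as parameters independent of $y$. Put
\[
U(x'):=\int_z^{z'}\big(u(y',s)-b\big)\,ds,\qquad W:=\int\chi_\ell(y-y')\,w(y',z)\,dy'.
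\]
Since $v$ is continuous and divergence-free,
\begin{equation}\label{eq:incompressible}
w(y',z')=w(y',z)-\divv_{y'}U(x')
\end{equation}
in the sense of distributions. In the following integrals $\chi_\ell$ is evaluated at $y-y'$, while $k_\ell$ and its derivative $\dot k_\ell$ are evaluated at $z-z'$. Define
\begin{align*}
Q^k(y,z,b,\ell,t)&:=\int\rho\,\chi_\ell\big(k_\ell\,(u-b)-\dot k_\ell\,U\big)\,dx',\\
E^k(y,z,b,\ell,t)&:=\int\rho\,\dot k_\ell\Big(\divv_{y'}(\chi_\ell U)-\chi_\ell\,\big(w(y',z)-W\big)\Big)\,dx'.
\end{align*}
The transport equation reads
\[
\partial_t\rho^k+\divv_y\int\rho\,\chi_\ell k_\ell\,u\,dx'+\int\rho\,\chi_\ell\dot k_\ell\,w\,dx'=0.
\]
We insert \eqref{eq:incompressible} and use $\chi_\ell\divv_{y'}U=\divv_{y'}(\chi_\ell U)+\divv_y(\chi_\ell U)$. The result is
\begin{equation}\label{eq:exact}
\partial_t\rho^k+b\cdot\nabla_y\rho^k+W\partial_z\rho^k+\divv_yQ^k=E^k .
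\end{equation}

\textbf{Step 2. The error term.}
We claim that $|E^k|\lesssim MN\ell^\eps$ at $z=H$, $b=a$.

On the cube $(y,H)+[-\ell,\ell]^n$ we have $|U|\lesssim M\ell^{1+\alpha}$ and $[U]_\alpha\lesssim M\ell$. Hence $V:=\dot k_\ell\chi_\ell U$ satisfies $[V]_\alpha\lesssim M\ell^{-n}$. Its horizontal divergence is bounded by \eqref{eq:incompressible}. Lemma \ref{lem:young} now bounds the first part of $E^k$.

For the second part let $f(\xi):=\chi_\ell(\xi)\,(w(y+\xi,H)-W)$. This function is supported in $[-\ell,\ell]^{n-1}$, has integral zero, and satisfies $[f]_\alpha\lesssim M\ell^{1-n}$. Let $f_i$ be its integral over the first $i$ variables, so that $f_0=f$ and $f_{n-1}=0$. Set
\[
F_i(\xi):=\prod_{m<i}\eta_\ell(\xi_m)\int_{-\infty}^{\xi_i}\big(f_{i-1}(s,\xi_{i+1},\dots)-\eta_\ell(s)f_i(\xi_{i+1},\dots)\big)\,ds.
\]
Then $F$ is supported in the same cube, $\divv F=f$, and $[F]_\alpha\lesssim M\ell^{2-n}$. The field $V:=\dot k_\ell F(y'-y)$ again satisfies $[V]_\alpha\lesssim M\ell^{-n}$, and Lemma \ref{lem:young} proves the claim.

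\textbf{Step 3. Moving to the interface.}
The function $Q^k$ is of class $C^1$ in $(y,z,b)$. At $z=H$, $b=a$ it satisfies
\[
|Q^k|+\ell|\nabla_{y,z}Q^k|\lesssim M\ell^\alpha .
\]
It is affine in $b$. Since $\partial_bU=(z-z')\,\mathrm{id}$ and $\ell\partial_\ell k_\ell(s)=-k_\ell(s)-s\dot k_\ell(s)$, formula \eqref{eq:dilation} shows that
\[
\partial_bQ^k=\big(\ell\partial_\ell\rho^k+O(N\ell^\gamma)\big)\,\mathrm{id}.
\]
Let $q^k(y,\ell,t):=Q^k(y,H,a,\ell,t)$. The chain rule, \eqref{eq:geometry} and \eqref{eq:a} give $|q^k|+\ell|\nabla q^k|\lesssim M\ell^\alpha$ and
\[
\divv q^k=\divv_yQ^k+(\divv a)\,\ell\partial_\ell\rho^k+O(MN\ell^\eps).
\]
Therefore \eqref{eq:exact} becomes
\begin{equation}\label{eq:k}
\cD\rho^k+W\partial_z\rho^k+\divv q^k=O(MN\ell^\eps)\qquad\text{at }z=H,
\end{equation}
where $\cD\rho^k$ is computed at fixed $z$.

Let $\beta:=\partial_z\rho^{\eta'}/\partial_z\rho^\eta=\rho^{\eta''}/\theta$, evaluated at $z=H$. Then $|\beta|+\ell|\nabla\beta|\lesssim1$ and $|\nabla\beta|\lesssim N\ell^{\gamma-1}$. Applying $\cD$ to the identity $\rho^\eta(y,H,\ell,t)=0$ and to the definition of $\theta$, we find
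\[
\cD\theta=\cD\rho^{\eta'}-\beta\,\cD\rho^\eta .
\]
In this combination the terms of \eqref{eq:k} that contain $W$ cancel. Since $|\nabla\beta\cdot q^\eta|\lesssim MN\ell^\eps$, the lemma follows with $q:=q^{\eta'}-\beta q^\eta$.
\end{proof}

\subsection{A balance law for the thickness}

The stopping scales may be discontinuous. We therefore work with a smoothed version that lies between two of them.

\begin{proposition}\label{prop:balance}
Let $\frac54\le c-d<c\le\frac74$. There is a continuous function $\delta$ on $B_{R/8}\times[0,T_0]$ with $\sigma_{c-d}\le\delta\le\sigma_c$ such that
\[
\partial_t\delta+\divv J=S
\]
in the sense of distributions, where
\[
|J|\le M\delta+Cd^{-2}M\sigma_c^{1+\alpha},\qquad|S|\le Cd^{-4}MN\sigma_c^{1+\eps}.
\]
\end{proposition}

\begin{proof}
We abbreviate $\sigma:=\sigma_c$.

\textbf{Step 1. Definition of $\delta$.}
Choose a smooth function $\kappa\ge0$ with $\kappa=0$ on $[c,\infty)$, $\kappa=4C_*/d$ on $(-\infty,c-\frac d2]$, and $|\kappa^{(j)}|\lesssim d^{-1-j}$ for $j\le2$. Choose a smooth nonincreasing function $\Gamma$ with $\Gamma(0)=1$ and $\Gamma=0$ on $[1,\infty)$. On $\cO$ define
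\[
K(y,\ell,t):=\int_\ell^{\ell_0}\kappa(\theta(y,s,t))\,\frac{ds}s,\qquad G:=\Gamma(K).
\]
Then $G$ is nondecreasing in $\ell$, and $G=1$ on the relatively open set $\{\ell>\sigma\}$.

Suppose that $\sigma_{c-d}>0$. At this scale $\theta=c-d$, whereas $\theta>c$ at $\ell_0$. By \eqref{eq:geometry}, $\theta\le c-\frac d2$ on an interval of logarithmic length $d/(2C_*)$ above $\sigma_{c-d}$. Hence $K\ge2$ at $\ell=\sigma_{c-d}$.

We extend $G$ by zero outside $\cO$. By the continuity and monotonicity of $K$, the extension vanishes in a neighbourhood of every point outside $\cO$. Products containing a derivative of $G$ or of $\Gamma$ are extended by zero in the same way. The continuous function
\[
\delta(y,t):=\int_0^{\ell_0}(1-G)\,d\ell=\int_0^{\ell_0}\ell\,\partial_\ell G\,d\ell
\]
satisfies $\sigma_{c-d}\le\delta\le\sigma$.

\textbf{Step 2. The equation for $G$.}
Write $\tilde\kappa:=\kappa(\theta)$. All terms in this step vanish for $\ell>\sigma$. Lemma \ref{lem:theta} and \eqref{eq:geometry} give
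\[
\cD\tilde\kappa+\divv(\kappa'(\theta)q)=\kappa'(\theta)(\cD\theta+\divv q)+\kappa''(\theta)\nabla\theta\cdot q=O(d^{-3}MN\ell^\eps).
\]
We evaluate this at scale $s$ and integrate over $(\ell,\ell_0)$ with respect to $ds/s$. Note that $|\nabla\tilde\kappa(s)|\lesssim d^{-2}Ns^{\gamma-1}$ and $|a(s)-a(\ell)|+s|\partial_sa(s)|\lesssim Ms^\alpha$. Consequently
\[
\int_\ell^{\ell_0}a\cdot\nabla\tilde\kappa\,\frac{ds}s=a(\ell)\cdot\nabla K+O(d^{-2}MN\sigma^\eps).
\]
An integration by parts, with $\tilde\kappa(\ell_0)=0$ and $\tilde\kappa(\ell)=-\ell\partial_\ell K$, gives
\begin{align*}
-\int_\ell^{\ell_0}(\divv a)\,\partial_s\tilde\kappa\,ds
={}&-(\divv a(\ell))\,\ell\partial_\ell K+\divv\int_\ell^{\ell_0}\tilde\kappa\,\partial_sa\,ds\\
&+O(d^{-2}MN\sigma^\eps).
\end{align*}
Altogether,
\[
\cD K+\divv P=O(d^{-3}MN\sigma^\eps),\qquad
P:=\int_\ell^{\ell_0}\big(\kappa'(\theta)q+\tilde\kappa\,s\partial_sa\big)\frac{ds}s .
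\]
We have $|P|\lesssim d^{-2}M\sigma^\alpha$. Since $\gamma<1$, we also have $|\nabla K|\lesssim d^{-2}N\ell^{\gamma-1}$. We multiply the equation by $\Gamma'(K)$ and use $\sigma^\eps\le\sigma^\alpha\ell^{\gamma-1}$ for $\ell\le\sigma$. This yields
\begin{equation}\label{eq:G}
\big|\cD G+\divv(\Gamma'(K)P)\big|\lesssim d^{-4}MN\sigma^\alpha\ell^{\gamma-1}\,\mathbf 1_{\{\ell\le\sigma\}}.
\end{equation}

\textbf{Step 3. Integration over the scales.}
Let $r\in(0,\ell_0)$. Since $\nabla G=0$ at $\ell_0$,
\begin{align*}
\int_r^{\ell_0}\big(a\cdot\nabla G-(\divv a)\,\ell\partial_\ell G\big)\,d\ell
={}&-\divv\int_r^{\ell_0}a\,\ell\partial_\ell G\,d\ell\\
&-r\,(a\cdot\nabla G)\big|_{\ell=r}-\int_r^{\ell_0}\ell\partial_\ell a\cdot\nabla G\,d\ell .
\end{align*}
The boundary term is $O(d^{-2}MNr^\gamma)$, so it tends to zero in $L^1$ as $r\to0$. The last integral is $O(d^{-2}MN\sigma^{1+\eps})$. The integral in $\ell$ of the right-hand side of \eqref{eq:G} is $O(d^{-4}MN\sigma^{1+\eps})$, because $\alpha+\gamma=1+\eps$.

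We integrate \eqref{eq:G} over $(r,\ell_0)$ and let $r\to0$. By dominated convergence the balance law holds with
\[
J:=\int_0^{\ell_0}\big(a\,\ell\partial_\ell G-\Gamma'(K)P\big)\,d\ell .
\]
The bound for $J$ follows from $|a|\le M$, $\partial_\ell G\ge0$, and the fact that $P=0$ for $\ell>\sigma$.
\end{proof}

\subsection{The thickness remains zero}

Let $m(t):=\int_0^tM$, and decrease $T_0$ so that $m(T_0)\le R/64$. For $c\in[\frac54,\frac74]$ put
\[
Y_c(t):=\Big\{y:\ |y|+m(t)<\frac{cR}{16}\Big\},\qquad
\mu(c):=\sup_{t\le T_0}\int_{Y_c(t)}\sigma_c(y,t)\,dy.
\]

\begin{lemma}\label{lem:iteration}
Let $\frac54\le c-d<c\le\frac74$ and $\Lambda:=\int_0^{T_0}MN$. Then
\begin{gather}
\mu(c-d)\lesssim d^{-4}\Lambda\,\sup_{t\le T_0}\int_{Y_c(t)}\sigma_c^{1+\eps}\,dy,\label{eq:L1}\\
\sigma_{c-d}(y,t)\lesssim d^{-1}\mu(c)^{1/n}\qquad\text{for all }y\in Y_{c-d}(t),\ t\le T_0.\label{eq:sup}
\end{gather}
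\end{lemma}

\begin{proof}
Let $\psi_0$ be smooth and nonincreasing, equal to $1$ up to $(c-d)R/16$ and to $0$ from $cR/16$ on, with $|\psi_0'|\lesssim d^{-1}$. The function $\psi(y,t):=\psi_0(|y|+m(t))$ satisfies $\partial_t\psi+M|\nabla\psi|=0$. We test the balance law of Proposition \ref{prop:balance} with $\psi$. The contribution of $M\delta$ to the flux is absorbed by $\delta\,\partial_t\psi$, and $\delta(\cdot,0)=0$. Hence
\[
\int\delta\psi\,dy\,\Big|_t\lesssim\int_0^t\!\!\int_{Y_c(s)}\big(d^{-3}M\sigma_c^{1+\alpha}+d^{-4}MN\sigma_c^{1+\eps}\big)\,dy\,ds .
\]
Since $N\ge1$, $\eps<\alpha$ and $\sigma_c\le\ell_0$, this proves \eqref{eq:L1}.

For \eqref{eq:sup} fix $t$ and $y_0\in Y_{c-d}(t)$, and assume that $s:=\sigma_{c-d}(y_0)>0$. The ball of radius $ds/(2C_*)$ about $y_0$ lies in $Y_c(t)$, because $s\le\ell_0\le R/16$. We claim that $\sigma_c\ge s$ on this ball. The claim gives $s(ds)^{n-1}\lesssim\mu(c)$, which implies \eqref{eq:sup}.

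Suppose that $\sigma_c(y_1)<s$ at some point $y_1$ of the ball. Consider the maximal part of the segment from $y_1$ to $y_0$ that starts at $y_1$ and on which $\sigma_{c-d}<s$. It is relatively open by upper semicontinuity. On it, \eqref{eq:geometry} gives
\[
\theta(y,\ell)\ge\theta(y_1,\ell)-C_*\frac{|y-y_1|}\ell\ge c-\frac d2\qquad\text{for all }\ell\in[s,\ell_0].
\]
Since $H$ is Lipschitz there, it extends to the endpoint of this part as a continuous curve of zeros of $\rho^\eta$, defined for $\ell\in[s,\ell_0]$, along which $\rho^{\eta'}\ge c-\frac d2$. By the uniqueness in the implicit function theorem, this curve is the continuation of Section \ref{sec:scale}. So $\sigma_{c-d}<s$ at the endpoint as well. The part is therefore the whole segment, which contradicts $\sigma_{c-d}(y_0)=s$.
\end{proof}

Apply \eqref{eq:L1} with $c-d$ in place of $c$, and estimate $\sigma_{c-d}^\eps$ by \eqref{eq:sup}. For $\frac54\le c-2d<c\le\frac74$ we obtain
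\[
\mu(c-2d)\lesssim d^{-5}\Lambda\,\mu(c)^{1+\eps/n}.
\]
With $c_j:=\frac54+2^{-j-1}$ and $\mu_j:=\mu(c_j)$ this reads
\[
\mu_{j+1}\le C\Lambda\,32^j\mu_j^{1+\eps/n},\qquad\mu_0\le\mu_*:=\ell_0|B_{R/8}|.
\]
Decrease $T_0$ so that $C\Lambda\mu_*^{\eps/n}\le32^{-n/\eps}$. By induction, $\mu_j\le\mu_*32^{-jn/\eps}$. Now \eqref{eq:sup} with $c=c_j$ and $d=2^{-j-1}$ gives $\sigma_{5/4}\lesssim2^j32^{-j/\eps}$ on $Y_{5/4}(t)$ for every $j$. Therefore
\begin{equation}\label{eq:zero}
\sigma_{5/4}=0\qquad\text{on }B_{R/32}\times[0,T_0].
\end{equation}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{thm:transport}]
By \eqref{eq:zero}, the function $H(y,\ell,t)$ is defined for all $\ell\in(0,\ell_0]$ when $(y,t)\in B_{R/32}\times[0,T_0]$. Since $|\partial_\ell H|\le C_*$, it converges as $\ell\to0$ to a continuous function $h$, with $|H-h|\le C_*\ell$. The bound $|\nabla H|\lesssim N\ell^\gamma$ shows that $h$ is independent of $y$ for a.e.\ $t$, and hence for all $t$. Moreover $h(0)=0$.

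Next we show that the plane $z=h(t)$ moves with the fluid. We have $\partial_t\rho_\ell+v_\ell\cdot\nabla\rho_\ell=O(M\ell^{\alpha-1})$, and $\partial_z\rho_\ell>1/\ell$ at $z=H$. Differentiating $\rho_\ell(y,H,t)=0$ therefore gives
\[
\partial_tH=w_\ell-u_\ell\cdot\nabla H+O(M\ell^\alpha)=w(y,h(t),t)+O(M\ell^\alpha+MN\ell^\gamma).
\]
We integrate in time and let $\ell\to0$. This yields $h(t)=\int_0^tw(y,h(s),s)\,ds$ for every $y\in B_{R/32}$. So $h$ is absolutely continuous. Using a countable dense set of points $y$ and the continuity of $w$ in $x$, we find that for a.e.\ $t$
\[
|w(y,z,t)-h'(t)|\le M(t)\,|z-h(t)|^\alpha\qquad\text{for all }y\in B_{R/32},\ |z|<R.
\]

Let $\zeta$ be smooth, with $\zeta=0$ on $(-\infty,0]$ and $\zeta=1$ on $[1,\infty)$. The function $(1-\rho)\,\zeta\big((z-h(t))/r\big)$ solves the continuity equation with an error whose $L^1$ norm is $O(r^\alpha\int M)$. The same holds for $(1+\rho)\,\zeta\big((h(t)-z)/r\big)$. We add the two functions and let $r\to0$. Since $|\rho|\le1$, it follows that
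\[
f:=|\rho-\sign(z-h(t))|
\]
solves $\partial_tf+\divv(fv)=0$ in $B_{R/32}\times(-R,R)$ with datum zero.

Finally we test with $\psi_0(|x|+m(t))$, where $\psi_0\ge0$ is smooth, nonincreasing, constant near $0$, and supported in $[0,R/32)$. As $f\ge0$ and $|v|\le M$, the integral of $f\psi_0$ is nonincreasing in time. Hence $f=0$ wherever $|x|+m(t)<R/32$, and this implies \eqref{eq:flat}.
\end{proof}

\section{Proofs of the uniqueness results}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:local}]
Since $\alpha>\frac34$, we can choose $\gamma$ with $1-\alpha<\gamma<\alpha-\frac12$. Lemma \ref{lem:horizontal} gives \eqref{eq:H} with $N\in L^2(0,T)$. Thus $MN\in L^1(0,T)$, and Theorem \ref{thm:transport} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $t_*$ be the supremum of all $t$ such that $\rho=\rho_0$ on $[0,t]$, and assume that $t_*<T$. By weak continuity, $\rho(\cdot,t_*)=\rho_0$. Theorem \ref{thm:local} makes no assumption on the initial velocity. We may therefore apply it from time $t_*$, around every point of $\T^{n-1}\times\{0\}$.

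Finitely many of the resulting balls cover a slab around this plane. For a short time the corresponding functions $h$ are small, so they agree on overlaps. Hence there are $t_1>t_*$, $r>0$ and a single function $h$, with $|h|\le r/2$, such that $\rho=\sign(z-h(t))$ for $|z|<r$ and $t\in[t_*,t_1]$.

The function $f=|\rho-\sign(z-h(t))|$ vanishes for $|z|<r$. It equals $1-\rho$ for $z>r/2$ and $1+\rho$ for $z<-r/2$. So it solves the continuity equation in all of $\Omega$, without flux through the walls. Its integral is constant in time and vanishes at $t_*$, hence $f=0$. Conservation of $\int_\Omega\rho$ then gives $h=0$, which contradicts the definition of $t_*$.

Thus $\rho=\rho_0$ for all times. For an admissible solution the energy inequality now reads $\int_\Omega|v|^2\le0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:visc}]
Let $Y$ be the closure in $C^2$ of the smooth, compactly supported, divergence-free fields. The time derivatives $\partial_tv_k$ are bounded in $L^1(0,T;Y^*)$. The divergence-free $L^2$ fields tangent to $\partial\Omega$ embed injectively in $Y^*$. By the Aubin--Lions--Simon lemma \cite{Si}, a subsequence of $v_k$ converges strongly in $L^2(\Omega\times(0,T))$ to some $v\in L^2(0,T;C^\alpha(\overline\Omega))$. We may also assume that $\rho_k$ converges weakly-$*$ in $L^\infty$ to some $\rho$.

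The limit solves \eqref{eq:bou}, \eqref{eq:data} in the interior. Since $|w|\le M\operatorname{dist}(\cdot,\partial\Omega)^\alpha$, a cutoff extends the transport equation to test functions that do not vanish on the walls. So $(\rho,v)$ is a weak solution, and $\rho=\rho_0$ by Theorem \ref{thm:main}.

The convergence of $\rho_k$ is strong, because $|\rho_k-\rho_0|=1-\rho_k\rho_0$. The horizontal mean of $w$ vanishes, so $\int_\Omega\rho_0w=0$. Passing to the limit in the energy inequality gives $v=0$. The limit does not depend on the subsequence, so the whole sequence converges.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ipm}]
We may assume that $\alpha<1$. The curl of Darcy's law is $\nabla_y\rho_\ell=\partial_zu_\ell-\nabla_yw_\ell$. Hence \eqref{eq:H} holds with $\gamma=\alpha$ and $N=1+CM$. Since $2\alpha>1$, Theorem \ref{thm:transport} applies, and $\rho=\rho_0$ follows as in the proof of Theorem \ref{thm:main}. Then $v=-\nabla(p+|z|)$ is a divergence-free gradient tangent to the walls, so it vanishes.
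\end{proof}

\begin{thebibliography}{99}

\bibitem{BBMS} L. Biferale, G. Boffetta, A. A. Mailybaev, A. Scagliarini, Rayleigh--Taylor turbulence with singular nonuniform initial conditions, Phys. Rev. Fluids 3 (2018), 092601.

\bibitem{BDS} Y. Brenier, C. De Lellis, L. Sz\'ekelyhidi Jr., Weak-strong uniqueness for measure-valued solutions, Comm. Math. Phys. 305 (2011), 351--361.

\bibitem{Ch} M. Chertkov, Phenomenology of Rayleigh--Taylor turbulence, Phys. Rev. Lett. 91 (2003), 115001.

\bibitem{CET} P. Constantin, W. E, E. S. Titi, Onsager's conjecture on the energy conservation for solutions of Euler's equation, Comm. Math. Phys. 165 (1994), 207--209.

\bibitem{DS} G. David, S. Semmes, Analysis of and on uniformly rectifiable sets, Amer. Math. Soc., 1993.

\bibitem{DG} E. De Giorgi, Sulla differenziabilit\`a e l'analiticit\`a delle estremali degli integrali multipli regolari, Mem. Accad. Sci. Torino (3) 3 (1957), 25--43.

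\bibitem{DEIJ} T. D. Drivas, T. M. Elgindi, G. Iyer, I.-J. Jeong, Anomalous dissipation in passive scalar transport, Arch. Ration. Mech. Anal. 243 (2022), 1151--1180.

\bibitem{GHK} B. Gebhard, J. Hirsch, J. J. Kolumb\'an, On a degenerate elliptic problem arising in the least action principle for Rayleigh--Taylor subsolutions, Ann. Inst. H. Poincar\'e C 41 (2024).

\bibitem{GK} B. Gebhard, J. J. Kolumb\'an, Relaxation of the Boussinesq system and applications to the Rayleigh--Taylor instability, NoDEA 29 (2022), 7; arXiv:2008.08853.

\bibitem{GK2} B. Gebhard, J. J. Kolumb\'an, The Rayleigh--Taylor instability with local energy dissipation, arXiv:2505.03278.

\bibitem{GKSz} B. Gebhard, J. J. Kolumb\'an, L. Sz\'ekelyhidi Jr., A new approach to the Rayleigh--Taylor instability, Arch. Ration. Mech. Anal. 241 (2021), 1243--1280.

\bibitem{Is} P. Isett, Regularity in time along the coarse scale flow for the incompressible Euler equations, Trans. Amer. Math. Soc. 376 (2023).

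\bibitem{KMW} K. Kalinin, G. Menon, B. Wu, Scale invariant bounds for mixing in the Rayleigh--Taylor instability, arXiv:2303.01889.

\bibitem{Ko} U. Koley, An Onsager type theorem for the Euler--Boussinesq equations in two spatial dimensions, arXiv:2502.04803.

\bibitem{KO} J. J. Kolumb\'an, M. Oroszki, A variational problem for the maximization of energy dissipation during turbulent fluid mixing in Boussinesq approximation, arXiv:2606.15347.

\bibitem{MNY} C. Miao, Y. Nie, W. Ye, On Onsager's type conjecture for the inviscid Boussinesq equations, arXiv:2406.05337.

\bibitem{Si} J. Simon, Compact sets in the space $L^p(0,T;B)$, Ann. Mat. Pura Appl. 146 (1987), 65--96.

\bibitem{Sz} L. Sz\'ekelyhidi Jr., Relaxation of the incompressible porous media equation, Ann. Sci. \'Ec. Norm. Sup\'er. 45 (2012), 491--509.

\bibitem{Yo} L. C. Young, An inequality of the H\"older type, connected with Stieltjes integration, Acta Math. 67 (1936), 251--282.

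\end{thebibliography}
\end{document}
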